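\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The strict-weak polymer by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Corwin, Sepp\"al\"ainen and Shen that the free energy of the strict-weak polymer has GUE Tracy-Widom fluctuations. One integration by parts yields a closed recursion for the moments of the partition function. The moment series diverges, but because the partition function is homogeneous in the weights, the series still identifies the Laplace transform as a Fredholm determinant. Two tangent line inequalities then suffice for the asymptotic analysis. The proof uses no $q$-deformation, Bethe ansatz, RSK correspondence or Whittaker functions.
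\end{abstract}

\maketitle

\section{Introduction and results}

The strict-weak polymer is a directed lattice polymer with gamma distributed weights. Corwin, Sepp\"al\"ainen and Shen \cite{CSS} proved that, in all directions close enough to the time axis, its free energy fluctuates on the scale $n^{1/3}$ according to the GUE Tracy-Widom law. The purpose of this paper is to prove their theorem from first principles.

Earlier work reaches the law of the partition function through a larger integrable structure. In \cite{CSS}, a Fredholm determinant formula for geometric $q$-TASEP is imported from \cite{BCdiscrete}, and both the particle system and the formula are followed through the limit $q\to1$. O'Connell and Ortmann \cite{OO}, who independently proved the limit theorem for small shape parameter, use the geometric RSK correspondence, integral identities for Whittaker functions and the Whittaker Plancherel theorem. Barraquand and Corwin \cite{BaCo} solve the beta polymer, of which the strict-weak polymer is a limit, by the Bethe ansatz and nested contour integrals.

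Here we work with the gamma weights throughout. Apart from basic linear algebra and complex analysis, we use only Stirling's formula, the Weierstrass product for $\Gamma$, Hadamard's inequality and the contour integral for the Airy function.

\medskip

We now describe the model and state the results. The $\mathrm{Gamma}(k,\theta)$ distribution has density $\Gamma(k)^{-1}\theta^{-k}y^{k-1}e^{-y/\theta}$ on $(0,\infty)$.

\begin{defn}\label{def:model}
Let $(Y_{s,j})_{s,j\ge1}$ be independent $\mathrm{Gamma}(k,\theta)$ variables. Give the horizontal edge $(s-1,j)\to(s,j)$ the weight $Y_{s,j}$, and give the diagonal edge $(s-1,j)\to(s,j+1)$ the weight $1$. The partition function $Z(t,n)$ is the sum, over all paths from $(0,1)$ to $(t,n)$ made of such edges, of the product of the weights along the path.
\end{defn}

\begin{defn}\label{def:parameters}
Let $\Psi=\Gamma'/\Gamma$. For $\kappa>1$, let $\tau>0$ solve $\Psi'(\tau)=\kappa\Psi'(k+\tau)$, and put
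\[
\bar f_{k,\theta,\kappa}=\kappa\Psi(k+\tau)-\Psi(\tau)+(\kappa-1)\log\theta,
\qquad
\bar g_{k,\kappa}=\kappa\Psi''(k+\tau)-\Psi''(\tau).
\]
\end{defn}

By Lemma \ref{lem:critical}, the number $\tau$ (called $\bar t$ in \cite{CSS}) exists and is unique, $\bar g_{k,\kappa}>0$, and $\tau<1/4$ in the range considered below. The GUE Tracy-Widom distribution function \cite{TW} is
\[
F_{GUE}(r)=\det(I-K_{\Ai})_{L^2(r,\infty)},\qquad
K_{\Ai}(s,s')=\int_0^\infty\Ai(s+l)\Ai(s'+l)\,dl .
\]
The main result is \cite[Theorem 1.3]{CSS}, with an explicit value for the threshold $\kappa^*(k)$.

\begin{thm}\label{thm:main}
Let $k,\theta>0$ and $\kappa>\kappa^*(k):=16(1+k)^2$, and let $t_n=\kappa n+O(1)$ be integers. For every $r\in\R$,
\[
\lim_{n\to\infty}\PP\bigg(\frac{\log Z(t_n,n)-n\bar f_{k,\theta,\kappa}}{n^{1/3}}\le r\bigg)
=F_{GUE}\Big(\big(\tfrac{\bar g_{k,\kappa}}{2}\big)^{-1/3}r\Big).
\]
\end{thm}

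Every path to $(t,n)$ has $t-n+1$ horizontal edges, so $Z(t,n)$ is a homogeneous polynomial of that degree in the weights. In particular $\theta$ only shifts $\log Z(t_n,n)$ by $n(\kappa-1)\log\theta+O(1)$. \emph{From now on we take $\theta=1$.}

The proof starts by letting the shape parameter depend on the row. Fix $t>n\ge1$ and write $Z=Z(t,n)$. For $a\in(-k,\infty)^n$, let $\E_a$ denote expectation when the weights are independent with $Y_{s,j}\sim\mathrm{Gamma}(k+a_j,1)$, and set $\mu_p(a)=\E_a[Z^p]$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$.

\begin{thm}\label{thm:recursion}
If $a_1,\dots,a_n$ are distinct, then for every integer $p\ge0$,
\begin{equation}\label{eq:recursion}
\mu_{p+1}(a)=\sum_{j=1}^n\frac{(k+a_j)^t}{\prod_{l\ne j}(a_j-a_l)}\,\mu_p(a+e_j).
\end{equation}
\end{thm}

The reason is that $Z$ is a corner entry of a product $M$ of random bidiagonal matrices, and integration by parts shows that $\E_a[Z^pM]$ commutes with the mean of a single factor.

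The recursion is easily solved. The moments grow too fast for $\sum_p(-u)^p\mu_p/p!$ to converge, which is why \cite{CSS} does not use its own moment formula to compute the Laplace transform. Homogeneity removes this obstacle. Varying $u$ is the same as varying the scale parameter of the weights, and this parameter can be made complex. It follows that $\E_a[e^{-uZ}]$ is analytic in a sector so wide that the divergent series determines it. In this way we recover the formula of \cite[Theorem 1.7]{CSS} and \cite[Section 3]{OO}.

\begin{thm}\label{thm:fredholm}
Let $t>n\ge1$, $u>0$, $0<\rho<\delta<1/2$ and $\rho<k$. Then
\begin{equation}\label{eq:fredholm}
\E\big[e^{-uZ(t,n)}\big]=\det(I+K):=\sum_{m\ge0}\frac1{m!}\oint\!\cdots\!\oint\det\big[K(v_i,v_j)\big]_{i,j=1}^m\prod_{i=1}^m\frac{dv_i}{2\pi\I},
\end{equation}
where each $v_i$ runs counterclockwise over the circle $|v|=\rho$, and
\begin{equation}\label{eq:kernel}
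K(v,v')=\frac1{2\pi\I}\int_{\delta+\I\R}\frac{\pi}{\sin\pi(v-z)}\,\frac{F(z)}{F(v)}\,\frac{dz}{z-v'},
\qquad F(z)=u^z\,\frac{\Gamma(k+z)^t}{\Gamma(z)^n}.
\end{equation}
\end{thm}

For the limit $n\to\infty$ we keep this circle and this line. The real part of the phase is concave on the one and convex on the other, in suitable coordinates. The tangent lines give integrable bounds on the whole of each contour, so the contours never have to be cut into regions.

Several ingredients have antecedents. Encoding lattice paths by products of bidiagonal matrices is standard; see for instance Noumi and Yamada \cite{NY}. Up to conjugation, the operator in \eqref{eq:recursion} is the dual Toda difference operator. It is a limit of the Macdonald operator with which Borodin and Corwin \cite{BC} compute moments, so \eqref{eq:recursion} is to be expected from the Whittaker description in \cite{OO}. The coefficients in its solution are degenerations of those of Noumi's operator; see \cite{BCR15}. Integration by parts was used in a different way, for cumulants of stationary polymers, by Noack and Sosoe \cite{NS}. Replacing a moment series by Mellin-Barnes integrals is a familiar step of the replica method, rigorous for bounded variables in \cite{BC,BaCo} and conjectural in \cite{TLD}. The uniqueness principle which justifies it here is Watson's \cite{Watson}, in the sharp form due to Nevanlinna (see \cite{Sokal}), and we include its proof. The reduction of \eqref{eq:fredholm} to an $n\times n$ determinant appears in \cite{BCR13,OO}, and a circle and a vertical line also serve as contours in \cite{BaCo}. What we have not seen elsewhere is the direct proof of \eqref{eq:recursion}, the use of homogeneity to get around the moment problem, and the convexity bounds of Lemma \ref{lem:tangent}.

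\subsection{Outline}
Section \ref{sec:recursion} proves Theorem \ref{thm:recursion} and solves the recursion. Section \ref{sec:fredholm} sums the moment series to obtain Theorem \ref{thm:fredholm}. Section \ref{sec:asymptotics} deduces Theorem \ref{thm:main}.

\section{Moment recursion: Proof of Theorem \ref{thm:recursion}}\label{sec:recursion}

Let $J$ be the $n\times n$ matrix with ones just below the diagonal and zeros elsewhere, and put
\[
B_s=\diag(Y_{s,1},\dots,Y_{s,n})+J,\qquad M=B_t\cdots B_1 .
\]
By Definition \ref{def:model}, $Z=M_{n1}$. We abbreviate $B_{>s}=B_t\cdots B_{s+1}$, $B_{<s}=B_{s-1}\cdots B_1$ and $B_{\le s}=B_sB_{<s}$, and write $[X,X']=XX'-X'X$. The first step is a deterministic identity.

\begin{lem}\label{lem:telescope}
Let $D_s$ be the diagonal matrix with entries $Y_{s,j}\,\partial Z/\partial Y_{s,j}$, $1\le j\le n$. Then
\[
\sum_{s=1}^tB_{>s}\,[D_s,J]\,B_{<s}=0 .
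\]
\end{lem}

\begin{proof}
For a matrix $Q$, let $Q^-$ be its strictly lower triangular part and $Q^0$ its diagonal part. Put $Q_s=B_{\le s}\,e_1e_n^{\mathsf T}B_{>s}$ for $0\le s\le t$. Only the first row of $Q_0$ and the last column of $Q_t$ can be nonzero, so $Q_0^-=Q_t^-=0$.

Fix $s\ge1$ and let $X=B_{<s}\,e_1e_n^{\mathsf T}B_{>s}$. Then $X_{jj}=\partial Z/\partial Y_{s,j}$, $Q_{s-1}=XB_s$ and $Q_s=B_sX$. Hence $B_sQ_{s-1}=Q_sB_s$. A strictly upper triangular matrix multiplied by $B_s$ on either side is upper triangular, so taking strictly lower triangular parts gives
\[
B_sQ_{s-1}^--Q_s^-B_s=Q_s^0J-JQ_{s-1}^0 .
\]
The right side vanishes outside the positions $(j+1,j)$, where it equals
\[
(B_sX)_{j+1,j+1}-(XB_s)_{jj}=(Y_{s,j+1}X_{j+1,j+1}+X_{j,j+1})-(Y_{s,j}X_{jj}+X_{j,j+1}).
\]
It is therefore $[D_s,J]$. Consequently $B_{>s}[D_s,J]B_{<s}=T_{s-1}-T_s$ with $T_s=B_{>s}Q_s^-B_{\le s}$, and the sum telescopes to $T_0-T_t=0$.
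\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recursion}]
Let $\bar B=\E_a[B_s]=\diag(k+a_1,\dots,k+a_n)+J$ and $W=\E_a[Z^pM]$. Since $\bar B-B_s$ is diagonal, $[\bar B,B_s]=[\bar B-B_s,B_s]=[\bar B-B_s,J]$. The Leibniz rule gives
\[
[\bar B,M]=-\sum_{s=1}^tB_{>s}\,[B_s-\bar B,J]\,B_{<s}.
\]
If $Y\sim\mathrm{Gamma}(\alpha,1)$ and $\varphi$ is a polynomial, integration by parts gives $\E[(Y-\alpha)\varphi(Y)]=\E[Y\varphi'(Y)]$. We apply this to each diagonal entry $Y_{s,j}-(k+a_j)$ of $B_s-\bar B$. The matrices $B_{>s}$ and $B_{<s}$ do not involve $Y_{s,j}$, so only $Z^p$ is differentiated. By Lemma \ref{lem:telescope},
\[
[\bar B,W]=-\E_a\Big[pZ^{p-1}\sum_{s=1}^tB_{>s}\,[D_s,J]\,B_{<s}\Big]=0 .
\]
The triangular matrix $\bar B$ has distinct eigenvalues $k+a_j$. Therefore $W$ is a polynomial in $\bar B$, and this polynomial takes the value $W_{jj}$ at $k+a_j$. By Lagrange interpolation,
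\[
W=\sum_{j=1}^nW_{jj}\prod_{l\ne j}\frac{\bar B-(k+a_l)I}{a_j-a_l}.
\]
A product of $n-1$ matrices of the form (diagonal) $+\,J$ has $(n,1)$ entry equal to $1$. Thus
\[
\mu_{p+1}(a)=W_{n1}=\sum_{j=1}^n\frac{W_{jj}}{\prod_{l\ne j}(a_j-a_l)} .
\]
Finally $M_{jj}=\prod_sY_{s,j}$, and $y$ times the $\mathrm{Gamma}(\alpha,1)$ density is $\alpha$ times the $\mathrm{Gamma}(\alpha+1,1)$ density. So $W_{jj}=(k+a_j)^t\mu_p(a+e_j)$.
\end{proof}

To solve the recursion, put
\begin{equation}\label{eq:PPhi}
\Delta(z_1,\dots,z_n)=\prod_{i<j}(z_j-z_i),\qquad P(z)=\prod_{l=1}^n(z-a_l),\qquad
\Phi(z)=\frac{\Gamma(k+z)^t}{\prod_{l=1}^n\Gamma(1+z-a_l)} ,
\end{equation}
and write $|m|=m_1+\dots+m_n$ for $m\in\Z_{\ge0}^n$.

\begin{cor}\label{cor:moments}
If $a_i-a_j\notin\Z$ for all $i\ne j$, then
\[
\frac{\mu_p(a)}{p!}=\sum_{|m|=p}c_m,\qquad\text{where}\quad
c_m=\frac{\Delta(a+m)}{\Delta(a)}\prod_{i=1}^n\frac{\Phi(a_i+m_i)}{\Phi(a_i)} .
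\]
\end{cor}

\begin{proof}
We show by induction on $q\le p$ that $\mu_p(a)=q!\sum_{|m|=q}c_m\,\mu_{p-q}(a+m)$; the case $q=p$ is the claim, and $q=0$ is trivial. Suppose this holds for some $q<p$, and apply \eqref{eq:recursion} to each term. For $|m|=q+1$ and $z=a+m$, the resulting coefficient of $\mu_{p-q-1}(z)$ is
\[
q!\sum_{j:\,m_j\ge1}c_{m-e_j}\,\frac{(k+z_j-1)^t}{\prod_{l\ne j}(z_j-1-z_l)}
=q!\,c_m\sum_{j=1}^n\frac{P(z_j)}{\prod_{l\ne j}(z_j-z_l)} .
\]
Here we used $\Phi(z_j)/\Phi(z_j-1)=(k+z_j-1)^t/P(z_j)$ when $m_j\ge1$, and $P(z_j)=0$ when $m_j=0$. The last sum is the sum of the residues of the rational function $P(x)/\prod_l(x-z_l)$, which is $1+|m|/x+O(x^{-2})$ at infinity. So the sum equals $|m|=q+1$.
\end{proof}

\section{Fredholm determinant formula: Proof of Theorem \ref{thm:fredholm}}\label{sec:fredholm}

Throughout this section $t$ and $n$ are fixed, $\nu=t-n\ge1$, and $a_1,\dots,a_n\in(-\rho,\rho)$ are distinct. Thus Corollary \ref{cor:moments} applies. Constants $C,c>0$ may depend on all of these parameters and may change from line to line.

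We substitute $u=w^{-\nu}$, where $w$ ranges over the half-plane $\Re w>1$, and we set $u^s=e^{-\nu s\log w}$ with the principal logarithm. For $f$ holomorphic on this half-plane, write $f\sim\sum_pf_pu^p$ if there is a constant $C$ such that
\begin{equation}\label{eq:gevrey}
\Big|f(w)-\sum_{p<N}f_pu^p\Big|\le C^{N+1}(N!)^\nu|u|^N\qquad\text{for all }N\ge0\text{ and }\Re w>1 .
\end{equation}
The following facts are classical.

\begin{lem}\label{lem:watson}
The relation $\sim$ is compatible with sums and products. Two functions with the same expansion are equal.
\end{lem}

\begin{proof}
Sums are clear. Let $f$ and $g$ satisfy \eqref{eq:gevrey} with the same $C$, and let $R_Nf$ denote the remainder there. Letting $w\to\infty$ gives $|f_p|\le C^{p+1}(p!)^\nu$. The remainder of $fg$ with respect to the product series is $g\,R_Nf+\sum_{p<N}f_pu^pR_{N-p}g$. Since $p!\,(N-p)!\le N!$, its modulus is at most $(N+1)C^{N+2}(N!)^\nu|u|^N$, as required.

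For uniqueness, suppose $f\sim0$. Then $|f(w)|\le C\,(C^{1/\nu}N/|w|)^{\nu N}$ for all $N$. Taking $N=\lfloor|w|/(eC^{1/\nu})\rfloor$ shows that $|f(w)|\le C'e^{-c|w|}$. Hence the Fourier transform
\[
\int_\R f(2+\I y)e^{\I\xi y}\,dy=-\I e^{-2\xi}\int_{2+\I\R}f(w)e^{\xi w}\,dw
\]
is analytic in the strip $|\Im\xi|<c$. It vanishes for $\xi<0$, as we see by moving the contour to the right. So it vanishes identically, and $f=0$.
\end{proof}

We expand the two sides of \eqref{eq:fredholm} in this sense, starting with the left side.

\begin{lem}\label{lem:laplace}
There is a function $f\sim\sum_p(-u)^p\mu_p(a)/p!$ with $f(w)=\E_a[e^{-uZ}]$ for real $w>1$.
\end{lem}

\begin{proof}
Let $\lambda=w^{\nu/(\nu+1)}$. Then $\lambda^{-(\nu+1)}=u$, and $\Re\lambda\ge c|\lambda|$ because $|\arg\lambda|<\frac{\nu}{\nu+1}\cdot\frac\pi2$. Consider the complex measure
\[
\PP_\lambda(dy)=\prod_{s=1}^t\prod_{j=1}^n\frac{\lambda^{k+a_j}\,y_{s,j}^{k+a_j-1}e^{-\lambda y_{s,j}}}{\Gamma(k+a_j)}\,dy_{s,j}
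\quad\text{on }(0,\infty)^{tn},
\]
and the holomorphic function $f(w)=\int e^{-Z(y)}\,\PP_\lambda(dy)$. For real $\lambda$, this measure is the law of $(Y_{s,j}/\lambda)$. Since $Z$ is homogeneous of degree $\nu+1$, we get $f(w)=\E_a[e^{-uZ}]$ and $\int Z^p\,d\PP_\lambda=u^p\mu_p(a)$ for real $w$. The second identity extends analytically to all $w$.

The total variation measure of $\PP_\lambda$ is $(|\lambda|/\Re\lambda)^\beta\,\PP_{\Re\lambda}$, where $\beta=t\sum_j(k+a_j)$. As $Z\ge0$, the $N$th Taylor remainder of $e^{-Z}$ has modulus at most $Z^N/N!$. Hence
\[
\Big|f(w)-\sum_{p<N}\frac{(-u)^p\mu_p(a)}{p!}\Big|\le c^{-\beta}(\Re\lambda)^{-(\nu+1)N}\frac{\mu_N(a)}{N!}\le C^{N+1}|u|^N\frac{\mu_N(a)}{N!}.
\]
Different paths contribute different monomials to $Z$, so $Z\le S^{\nu+1}$, where $S\sim\mathrm{Gamma}(\beta,1)$ is the sum of all $tn$ weights. Therefore $\mu_N(a)\le\Gamma(\beta+(\nu+1)N)/\Gamma(\beta)\le C^{N+1}(N!)^{\nu+1}$, which proves \eqref{eq:gevrey}.
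\end{proof}

For the right side, we use the notation \eqref{eq:PPhi} to define
\[
h_{ij}(s)=\frac{P(a_i+s)}{(a_i+s-a_j)\,P'(a_i)}\cdot\frac{\Phi(a_i+s)}{\Phi(a_i)},
\qquad
A_{ij}=\frac1{2\pi\I}\int_{\frac12+\I\R}\frac{\pi}{\sin(-\pi s)}\,u^s\,h_{ij}(s)\,ds .
\]
The first factor of $h_{ij}$ is a polynomial, $h_{ij}$ is holomorphic for $\Re s\ge0$, and $h_{ij}(0)=\delta_{ij}$.

\begin{lem}\label{lem:mellin}
The $n\times n$ matrix $A=(A_{ij})$ satisfies $\det(I+A)\sim\sum_p(-u)^p\mu_p(a)/p!$.
\end{lem}

\begin{proof}
Write $s=\sigma+\I y$ with $\sigma\ge1/2$. By Stirling's formula, $\Gamma(s+b)/\Gamma(s)$ is comparable in modulus to $|s|^b$ on this half-plane, for each fixed $b>0$. So $|h_{ij}(s)|\le C(1+|s|)^C|\Gamma(s)|^\nu$. Rotating the ray of integration in Euler's integral by the angle $\pm\omega$, where $\omega=\pi/2-1/\nu$, gives
\[
|\Gamma(s)|\le\Gamma(\sigma)(\cos\omega)^{-\sigma}e^{-\omega|y|}.
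\]
Also $|u^s|\le|u|^\sigma e^{\nu\pi|y|/2}$. Altogether,
\[
|u^sh_{ij}(s)|\le C^{\sigma+1}\,\Gamma(\sigma)^\nu\,|u|^\sigma(1+|y|)^Ce^{|y|}.
\]
The sine grows like $e^{\pi|y|}$. Hence $A_{ij}$ is holomorphic in $w$, and we may move its contour to $\sigma=N+\frac12$. The poles crossed contribute $\sum_{m=1}^N(-u)^mh_{ij}(m)$. Since $|u|<1$, the new integral and the term $m=N$ are both bounded by $C^{N+1}(N!)^\nu|u|^N$. Thus
\[
\delta_{ij}+A_{ij}\sim\sum_{m\ge0}(-u)^mh_{ij}(m).
\]
By Lemma \ref{lem:watson} and linearity of the determinant in each row,
\[
\det(I+A)\sim\sum_{m\in\Z_{\ge0}^n}(-u)^{|m|}\det\big[h_{ij}(m_i)\big].
\]
The Lagrange polynomials $\ell_j(z)=P(z)/\big((z-a_j)P'(a_j)\big)$ satisfy $\sum_j\ell_j(z)a_j^q=z^q$ for $0\le q<n$, whence $\det[\ell_j(z_i)]=\Delta(z_1,\dots,z_n)/\Delta(a)$. Therefore $\det[h_{ij}(m_i)]=c_m$, and Corollary \ref{cor:moments} finishes the proof.
\end{proof}

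\begin{proof}[Proof of Theorem \ref{thm:fredholm}]
The three lemmas give $\E_a[e^{-uZ}]=\det(I+A)$ for $0<u<1$. Both sides are holomorphic functions of $u$ on $\Re u>0$, so the identity holds for all $u>0$.

Let $K_a$ be the kernel \eqref{eq:kernel} with $F(z)$ replaced by
\[
u^z\frac{\Gamma(k+z)^t}{\prod_l\Gamma(z-a_l)}=u^zP(z)\Phi(z).
\]
The function $P(v)K_a(v,v')$ is holomorphic for $|v|,|v'|\le\rho$, and the substitution $z=a_i+s$ shows that $\Res_{v=a_i}K_a(v,a_j)=A_{ij}$. Evaluating each term of the Fredholm series by residues, we find
\[
\det(I+K_a)=\sum_{m\ge0}\frac1{m!}\sum_{i_1,\dots,i_m=1}^n\det\big[A_{i_\alpha i_{\alpha'}}\big]_{\alpha,\alpha'=1}^m=\det(I+A)=\E_a[e^{-uZ}] .
\]
Now let $a\to0$ through vectors with distinct coordinates. The right side tends to $\E[e^{-uZ}]$, because the gamma densities converge in $L^1$. By Stirling's formula and dominated convergence, $K_a\to K$ uniformly on $|v|=|v'|=\rho$. Hadamard's inequality then gives $\det(I+K_a)\to\det(I+K)$.
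\end{proof}

\section{Asymptotic analysis: Proof of Theorem \ref{thm:main}}\label{sec:asymptotics}

We first check the claims made after Definition \ref{def:parameters}.

\begin{lem}\label{lem:critical}
For $\kappa>1$, the equation $\Psi'(\tau)=\kappa\Psi'(k+\tau)$ has exactly one solution $\tau>0$. It depends smoothly on $\kappa$, and $\bar g_{k,\kappa}>0$. If $\kappa\ge16(1+k)^2$, then $\tau<\min(k,1/4)$.
\end{lem}

\begin{proof}
Recall that $\Psi'(x)=\sum_{j\ge0}(x+j)^{-2}$. The Cauchy-Schwarz inequality gives $\Psi'\Psi'''>(\Psi'')^2$, that is, $(\log\Psi')''>0$. Hence the ratio $\Psi'(x)/\Psi'(k+x)$ has strictly negative derivative. At $x=\tau$, this statement is $\bar g_{k,\kappa}>0$. The ratio tends to $\infty$ as $x\to0$, and termwise comparison shows that it lies between $1$ and $(1+k/x)^2$. This gives existence, uniqueness and smoothness, together with the bound $\tau\le k/(\sqrt\kappa-1)$. For $\kappa\ge16(1+k)^2$, the bound is at most $k/(3+4k)$.
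\end{proof}

Write $\bar f=\bar f_{k,1,\kappa}$ and $\bar g=\bar g_{k,\kappa}$. The phase function is
\[
G(z)=\log\Gamma(z)-\kappa\log\Gamma(k+z)+\bar fz ,
\]
and by Definition \ref{def:parameters},
\begin{equation}\label{eq:critical}
G'(\tau)=G''(\tau)=0,\qquad G'''(\tau)=-\bar g .
\end{equation}

\begin{lem}\label{lem:tangent}
Let $\kappa\ge16(1+k)^2$, $\delta>0$ and $0<\rho<\min(k,1/3)$. Then
\begin{align}
\Re G(z)&\ge G(\delta)-\delta^2G''(\delta)\log(|z|/\delta)&&\text{for }\Re z=\delta,\label{eq:line}\\
\Re G(v)&\le G(\rho)-\big(G'(\rho)+\rho G''(\rho)\big)(\rho-\Re v)&&\text{for }|v|=\rho.\label{eq:circle}
\end{align}
\end{lem}

\begin{proof}
By the Weierstrass product, there are real constants $\alpha_j,\beta_j$ such that
\begin{equation}\label{eq:weierstrass}
\Re G(z)=\sum_{j\ge0}\big(\kappa\log|z+k+j|-\log|z+j|+\alpha_j+\beta_j\Re z\big).
\end{equation}

On the line, use the coordinate $\xi=\log|z|$. For $b\ge0$ we have $|z+b|^2=e^{2\xi}+2b\delta+b^2$, so
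\[
\partial_\xi^2\log|z+b|=2R_b(1-R_b),\qquad R_b=\frac{|z|^2}{|z+b|^2}\in(0,1].
\]
Here $R_0=1$. For $j\ge1$ we have $1-R_{k+j}\ge1-R_j$, and $\kappa R_{k+j}\ge R_j$ because $|z+k+j|\le(1+k)|z+j|$. So every term of \eqref{eq:weierstrass} is convex in $\xi$. For $z=\delta+\I y$ with $y\to0$,
\[
\Re G(z)=G(\delta)-\tfrac12G''(\delta)y^2+O(y^4),\qquad \xi=\log\delta+\tfrac12y^2/\delta^2+O(y^4).
\]
Thus the right side of \eqref{eq:line} is the tangent line at $\xi=\log\delta$, and \eqref{eq:line} follows.

On the circle, use the coordinate $\xi=\Re v$. Now $|v+b|^2=\rho^2+2b\xi+b^2$, so
\[
\partial_\xi^2\log|v+b|=-2b^2/|v+b|^4 .
\]
This vanishes for $b=0$. For $j\ge1$ we have $|v+j|\ge\frac23j$ and $|v+k+j|\le\frac43(k+j)$, whence
\[
\frac{\kappa(k+j)^2}{|v+k+j|^4}\ge\Big(\frac34\Big)^4\frac{16(1+k)^2}{(k+j)^2}\ge\Big(\frac32\Big)^4\frac1{j^2}\ge\frac{j^2}{|v+j|^4}.
\]
So every term of \eqref{eq:weierstrass} is concave in $\xi$. For $v=\rho e^{\I\phi}$ with $\phi\to0$,
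\[
\Re G(v)=G(\rho)-\tfrac12\rho\phi^2\big(G'(\rho)+\rho G''(\rho)\big)+O(\phi^4),\qquad \xi=\rho-\tfrac12\rho\phi^2+O(\phi^4).
\]
Thus the right side of \eqref{eq:circle} is the tangent line at $\xi=\rho$, and \eqref{eq:circle} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:critical}, replacing $\kappa$ with $t_n/n$ changes $n\bar f$ by $O(1)$ and $\bar g$ by $o(1)$. We may therefore define $\tau$, $\bar f$, $\bar g$ and $G$ with $t_n/n$ in place of $\kappa$. They then depend on $n$, but they converge, so the Taylor expansions below are uniform in $n$. Fix $r\in\R$, take $n$ large, and apply Theorem \ref{thm:fredholm} with $t=t_n$ and
\[
\eps=(n\bar g/2)^{-1/3},\qquad u=e^{-n\bar f-r/\eps},\qquad \rho=\tau-\eps,\qquad\delta=\tau+\eps .
\]
Then $F(z)=e^{-nG(z)-rz/\eps}$. By \eqref{eq:critical}, locally uniformly in $\zeta\in\mathbb C$,
\begin{equation}\label{eq:taylor}
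\frac{F(\tau+\eps\zeta)}{F(\tau)}\to e^{\zeta^3/3-r\zeta},\qquad
n\eps^2G''(\tau\pm\eps)\to\mp2,\qquad n\eps^2G'(\tau-\eps)\to0 .
\end{equation}

Parametrize the contours by $z=\delta+\I\eps y$ with $y\in\R$, and $v=\rho e^{\I\eps x/\rho}$ with $|x|\le\pi\rho/\eps$. The series \eqref{eq:fredholm} becomes the Fredholm series on $\R$ of the kernel
\[
K_n(x,x')=\frac{e^{\I\eps x/\rho}}{4\pi^2}\int_\R\frac{\pi\eps}{\sin\pi(v-z)}\cdot\frac{\eps}{z-v'}\cdot\frac{F(z)}{F(v)}\,dy ,
\]
extended by zero when $|x|$ or $|x'|$ exceeds $\pi\rho/\eps$. The real parts of $z-v$ and $z-v'$ lie in $[2\eps,1/2]$, so the first two factors of the integrand are bounded by $1$ in modulus. By \eqref{eq:taylor}, $F(\delta)/F(\rho)$ is bounded, and for large $n$,
\[
nG''(\delta)\le-\eps^{-2},\qquad n\big(G'(\rho)+\rho G''(\rho)\big)+r/\eps\ge\rho\,\eps^{-2}.
\]
Lemma \ref{lem:tangent}, Bernoulli's inequality and the bound $1-\cos\phi\ge\phi^2/5$ on $[-\pi,\pi]$ now give
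\begin{align*}
\Big|\frac{F(z)}{F(\delta)}\Big|&\le\Big(1+\frac{\eps^2y^2}{\delta^2}\Big)^{-\delta^2/(2\eps^2)}\le\frac1{1+y^2/2},\\
\Big|\frac{F(\rho)}{F(v)}\Big|&\le\exp\Big(-\frac{\rho^2}{\eps^2}\Big(1-\cos\frac{\eps x}\rho\Big)\Big)\le e^{-x^2/5}.
\end{align*}
Hence $|K_n(x,x')|\le Ce^{-x^2/5}$, with $C$ independent of $n$. Put $\zeta=1+\I y$, $\eta=-1+\I x$ and $\eta'=-1+\I x'$. Then $(z-\tau)/\eps=\zeta$ and $(v-\tau)/\eps\to\eta$, so by \eqref{eq:taylor} and dominated convergence,
\[
K_n(x,x')\to K_\infty(x,x'):=\frac1{4\pi^2}\int_\R\frac{e^{\zeta^3/3-r\zeta}}{e^{\eta^3/3-r\eta}}\,\frac{dy}{(\eta-\zeta)(\zeta-\eta')} .
\]
Hadamard's inequality bounds $|\det[K_n(x_i,x_j)]_{i,j=1}^m|$ by $m^{m/2}C^m\prod_ie^{-x_i^2/5}$. A second application of dominated convergence gives
\[
\E\big[e^{-uZ(t_n,n)}\big]\to\det(I+K_\infty)_{L^2(\R)} .
\]

To identify the limit, write $1/(\zeta-\eta')=\int_0^\infty e^{-s(\zeta-\eta')}ds$. This factors $K_\infty=-UV$, where for $s>0$
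\[
U(x,s)=\frac1{4\pi^2}\int_\R\frac{e^{\zeta^3/3-(r+s)\zeta}}{e^{\eta^3/3-r\eta}}\,\frac{dy}{\zeta-\eta},\qquad V(s,x')=e^{s\eta'} .
\]
Since $|U(x,s)|\le Ce^{-x^2-s}$ and $|V(s,x')|=e^{-s}$, Fubini's theorem shows that the Fredholm series of $-UV$ and $-VU$ agree term by term. Expanding $1/(\zeta-\eta)$ in the same way, and using
\[
\Ai(b)=\frac1{2\pi}\int_\R e^{\zeta^3/3-b\zeta}\,dy=\frac1{2\pi}\int_\R e^{-\eta^3/3+b\eta}\,dx ,
\]
we get $(VU)(s,s')=K_{\Ai}(r+s,r+s')$. So $\det(I+K_\infty)=F_{GUE}(r)$.

Finally, let $\chi_n=\eps\big(\log Z(t_n,n)-n\bar f\big)$, and let $\mathcal E$ be a standard exponential variable independent of the weights. Then, for every $r$,
\[
\PP\big(\chi_n-\eps\log\mathcal E\le r\big)=\PP\big(\mathcal E\ge uZ(t_n,n)\big)=\E\big[e^{-uZ(t_n,n)}\big]\to F_{GUE}(r).
\]
Since $\eps\log\mathcal E\to0$, the variables $\chi_n$ converge in distribution to the continuous law $F_{GUE}$. As $\eps=(\bar g/2)^{-1/3}n^{-1/3}$, this is the assertion of the theorem.
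\end{proof}

\end{document}
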